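\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Betti numbers, one degree at a time]{Betti numbers of graded modules and the
Multiplicity Conjecture, one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boij and S\"oderberg~\cite{BS2}
that the Betti diagram of a finitely generated graded module is, in a unique way, a
positive combination of pure diagrams in a chain. The long exact sequence of $\Tor$ shows
that an explicit operator, which deletes one degree, takes Betti diagrams to Betti
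diagrams. This reduces the inequalities of Eisenbud and Schreyer to a comparison of ranks,
and it also produces pure resolutions over any field. We use no sheaves, spectral
sequences, derived categories or polyhedral geometry.
\end{abstract}

\maketitle

\section{Introduction}
The Multiplicity Conjecture of J.~Herzog, C.~Huneke and H.~Srinivasan~\cite{HS} bounds the
multiplicity of a graded algebra by means of the shifts in its minimal free resolution.
M.~Boij and J.~S\"oderberg~\cite{BS1} proposed to explain these bounds by expanding the
whole Betti diagram into pure diagrams. D.~Eisenbud and F.-O.~Schreyer~\cite{ES1} proved
that such an expansion exists for Cohen-Macaulay modules, and Boij and
S\"oderberg~\cite{BS2} used their inequalities to extend it to all finitely generated
graded modules. Modules realizing the pure diagrams were constructed in~\cite{EFW} in
characteristic zero and in~\cite{ES1} over any field.

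The hard step is to prove that certain linear functionals are non-negative on every Betti
diagram. The simplest earlier proofs that we know are those of Eisenbud and
Schreyer~\cite{ES3} and of Eisenbud and D.~Erman~\cite{EE}. The former identifies the outer
facets of the fan of pure diagrams, constructs supernatural vector bundles, moves them into
general position by a homological transversality theorem, and splits the spectral sequence
of a \v Cech double complex. The latter pairs resolutions with supernatural sheaves through
a functor between derived categories, with values in complexes over a polynomial ring in
one variable.

In this paper we work only with graded modules. Given a Betti diagram and an integer $a$,
multiply the entries of degree $j$ by $|j-a|$, and move those of degree greater than $a$
one column to the left. We show in Proposition~\ref{prop:delete} that the result is again
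the Betti diagram of a module, in twice as many variables. The operation can therefore be
repeated, and the inequalities follow by induction from the fact that a map in a minimal
resolution has no constant entries. They are precisely what the greedy algorithm needs in
order to continue, so that no description of facets, proof of convexity or passage to a
limit is required. Modules of all codimensions are treated at once.

The same operation, applied to a Koszul complex, gives the existence of pure resolutions.
The convexity of the fan becomes a consequence of the expansion, and we end with the bounds
for the Hilbert series that imply the Multiplicity Conjecture. Only textbook commutative
algebra is assumed. We do not treat cohomology tables of sheaves, or the explicit formulas
for the coefficients found in~\cite{BS2}.

Several ingredients are due to others. The functionals are those of~\cite{ES1}, in the form
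given in~\cite{BS2}, and the rank comparison has counterparts in~\cite{ES3} and~\cite{EE}.
Our operation is an algebraic version of the direct image used to construct pure
resolutions in~\cite{ES1} and, with projective lines, in~\cite{BEKS}; see
Remark~\ref{rmk:geometry}. The greedy algorithm comes from~\cite{BS1}. It is justified
directly from inequalities in~\cite{ES2} for cohomology tables, and in~\cite{EE} for
complexes in one variable. What we believe to be new is Proposition~\ref{prop:delete} for
arbitrary modules, and the induction that it allows.

\section{Pure diagrams and their partial order}
Let $R=K[x_1,\dots,x_n]$ be a standard graded polynomial ring over an arbitrary field. A
\emph{diagram} is an array $\beta=(\beta_{i,j})$ of rational numbers, indexed by a column
$i\ge0$ and a degree $j\in\mathbb Z$, with finitely many non-zero entries. The Betti
diagram $\beta(P)$ of a finitely generated graded $R$-module $P$ has the entries
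$\dim_K\Tor_i^R(P,K)_j$. We put
$$
Q(\beta,t)=\sum_{i,j}(-1)^i\beta_{i,j}t^j
\qquad\hbox{and}\qquad
H(\beta,t)=\frac{Q(\beta,t)}{(1-t)^n},
$$
so that $H(\beta(P),t)$ is the Hilbert series $H(P,t)$. If $P\ne0$ has codimension $s$,
then $Q(\beta(P),t)/(1-t)^s$ is a Laurent polynomial whose value at $t=1$ is the
multiplicity $e(P)>0$.

\begin{dfn}
A \emph{degree sequence} of length $\ell=\ell(d)\ge0$ is a sequence of integers
$d=(d_0<d_1<\dots<d_\ell)$. We set $d_i=\infty$ for $i>\ell$, and we write $d\le d'$ if
$d_i\le d_i'$ for all $i$. In particular, $d\le d'$ implies $\ell(d)\ge\ell(d')$. The
\emph{pure diagram} $\pi(d)$ has the entries
$$
\pi(d)_{i,d_i}=\prod_{\substack{0\le h\le\ell\\ h\ne i}}\frac1{|d_h-d_i|},
\qquad i=0,1,\dots,\ell,
$$
and all its other entries are zero.
\end{dfn}

We first record the equations of Herzog and K\"uhl~\cite{HK} and the uniqueness of
expansions, both of which are well known.

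\begin{prop}\label{prop:HK}
If $d$ has length $\ell$ and $p$ is a polynomial of degree less than $\ell$, then
$$
\sum_{i=0}^{\ell}(-1)^i\pi(d)_{i,d_i}\,p(d_i)=0.
$$
Moreover, $Q(\pi(d),t)/(1-t)^\ell$ is a Laurent polynomial with value $1/\ell!$ at $t=1$.
\end{prop}

\begin{proof}
For $\deg p\le\ell$, Lagrange interpolation at $d_0,\dots,d_\ell$ shows that the sum is
$(-1)^\ell$ times the coefficient of $x^\ell$ in $p(x)$. With
$p(x)=x(x-1)\cdots(x-q+1)$, we see that the derivative of $Q(\pi(d),t)$ of order $q$ at
$t=1$ is zero for $q<\ell$ and is $(-1)^\ell$ for $q=\ell$.
\end{proof}

It follows that whenever $\beta(P)=\sum_\nu c_\nu\pi(d^\nu)$ with all $c_\nu>0$, the
codimension and the multiplicity of $P$ are
\begin{equation}\label{eq:codim}
s=\min_\nu\ell(d^\nu)\qquad\hbox{and}\qquad e(P)=\frac1{s!}\sum_{\ell(d^\nu)=s}c_\nu .
\end{equation}

\begin{prop}\label{prop:unique}
A diagram has at most one expansion $\beta=\sum_{\nu=1}^q c_\nu\pi(d^\nu)$ with
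$d^1<\dots<d^q$ and all $c_\nu>0$.
\end{prop}

\begin{proof}
There is no cancellation in the sum. Hence, if $\beta\ne0$, then $d^1_i$ is the least
degree of a non-zero entry in column $i$ of $\beta$, or $\infty$ if there is none. Each
ratio $\beta_{i,d^1_i}/\pi(d^1)_{i,d^1_i}$ is at least $c_1$, with equality if $q=1$ or
$d^1_i<d^2_i$, so $c_1$ is the least of these ratios. Thus $\beta$ determines the first
term. Subtract it and repeat.
\end{proof}

\section{Deletion of a degree and the inequalities}
For an integer $a$, we define a linear operator $T_a$ on diagrams by
$$
(T_a\beta)_{i,j}=
\begin{cases}
(a-j)\,\beta_{i,j},& j\le a,\\
(j-a)\,\beta_{i+1,j},& j\ge a.
\end{cases}
$$

\begin{prop}\label{prop:delete}
For every finitely generated graded $R$-module $P$ and every integer $a$, there is a
finitely generated graded module $P'$ over the standard graded ring
$S=K[y_1,\dots,y_n,z_1,\dots,z_n]$ such that $\beta(P')=T_a\beta(P)$.
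\end{prop}

\begin{proof}
Let $w$ be an indeterminate of degree zero, and let
$$
A=S[w]\qquad\hbox{and}\qquad B=S[w,w^{-1}]\big/w^{-1}S[w^{-1}].
$$
Each is a graded free $S$-module with basis $1,w,w^2,\dots$. We let $x_h$ act on $A$ as
$y_h+wz_h$ and on $B$ as $w^{-1}y_h+z_h$. Then both are free over $R$ as well. Indeed, $A$
is a polynomial ring over $R$ in $z_1,\dots,z_n,w$. The module $B$ is the union of the
$R$-submodules $S+Sw+\dots+Sw^m$, whose successive quotients are copies of $S$ with $x_h$
acting as $z_h$.

Let $(F,\partial)$ be the minimal free resolution of $P$, with a chosen homogeneous basis.
Then $F\otimes_RA$ and $F\otimes_RB$ are $S$-free resolutions of $X=P\otimes_RA$ and
$Y=P\otimes_RB$, and their differentials vanish modulo $(y,z)$. Hence $\Tor_i^S(X,K)_j$ and
$\Tor_i^S(Y,K)_j$ each consist of $\beta_{i,j}(P)$ copies of the vector space $K[w]$.

Define an $S$-linear map $\varphi\colon F\otimes_RA\to F\otimes_RB$ of degree zero by
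$$
\varphi(f\otimes g)=f\otimes w^{j-a}g,\qquad\hbox{for $f$ a basis element of degree $j$.}
$$
This is a map of complexes. For if a basis element $f'$ of degree $j'$ has coefficient $p$
in $\partial f$, then $p$ is a form of degree $j-j'$, and the $f'$-components of
$\varphi\partial(f\otimes g)$ and $\partial\varphi(f\otimes g)$ are the classes in $B$ of
the two sides of the identity
$$
w^{j'-a}\,p(y+wz)\,g=p(w^{-1}y+z)\,w^{j-a}g.
$$
We thus get a map $X\to Y$. Let $\varphi_i$ be the map that it induces on $\Tor_i^S(-,K)$.
On each copy of $K[w]$ in degree $j$, the map $\varphi_i$ is the shift
$w^m\mapsto w^{m+j-a}$, where negative powers are read as zero. For $j\le a$, this shift is
surjective with kernel of dimension $a-j$. For $j\ge a$, it is injective with cokernel of
dimension $j-a$.

Lift a homogeneous basis of $\coker\varphi_0$ to $Y$, so as to obtain a map $G\to Y$ from a
graded free $S$-module. Since $Y$ vanishes in low degrees, Nakayama's lemma gives an exact
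sequence
$$
0\longrightarrow P'\longrightarrow X\oplus G\longrightarrow Y\longrightarrow0,
$$
which defines $P'$. The summand $G$ changes neither the kernel of $\varphi_0$ nor the maps
$\varphi_i$ for $i>0$. The long exact sequence of $\Tor$ therefore breaks up into
$$
0\longrightarrow\coker\varphi_{i+1}\longrightarrow\Tor_i^S(P',K)\longrightarrow
\ker\varphi_i\longrightarrow0,\qquad i\ge0,
$$
and counting dimensions gives $\beta(P')=T_a\beta(P)$. Finally, $P'$ vanishes in low
degrees and $P'\otimes_SK$ has finite dimension, so $P'$ is finitely generated.
\end{proof}

\begin{rmk}\label{rmk:geometry}
Geometrically, $X\to Y$ computes the cohomology of the pullback of $P$ to
$\operatorname{Spec}S\times\mathbb P^1$, twisted by $\mathcal O(a-1)$. Direct images of
this kind are applied to Koszul complexes in \cite[\S5]{ES1} and \cite[\S3]{BEKS}, and the
formula for $T_a$ resembles the one for the pairing in~\cite{EE}. That pairing takes values
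in complexes in one variable and need not preserve resolutions. By keeping $y$ and $z$ as
variables we get a module again, and this is what makes induction possible.
\end{rmk}

\begin{dfn}
We call a pair $(d,k)$ \emph{tight} if $d$ is a degree sequence, $0\le k<\ell(d)$ and
$d_{k+1}=d_k+1$. For a tight pair we define
$$
L_{d,k}(\beta)=\sum_{i\ge0}\ \sum_{j\le d_i}(-1)^i\beta_{i,j}
\prod_{\substack{0\le h\le\ell(d)\\ h\ne k,k+1}}(d_h-j).
$$
\end{dfn}

\begin{thm}\label{thm:positive}
We have $L_{d,k}(\beta(P))\ge0$ for every tight pair $(d,k)$ and every finitely generated
graded module $P$ over a standard graded polynomial ring in any number of variables.
\end{thm}

\begin{proof}
We use induction on $\ell(d)$. Suppose that $\ell(d)=1$, so that $d=(d_0,d_0+1)$. In the
minimal free resolution $F$ of $P$, let $F_0'\subseteq F_0$ and $F_1'\subseteq F_1$ be
spanned by the basis elements of degrees at most $d_0$ and at most $d_0+1$, respectively.
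By minimality, $\partial_1$ maps $F_1'$ into $F_0'$. Hence
$$
\rank F_1'\le\rank F_0'+\rank\ker\partial_1=\rank F_0'+\sum_{i\ge2}(-1)^i\rank F_i,
$$
which is the required inequality.

If $\ell(d)>1$, choose a finite entry $a$ of $d$ other than $d_k$ and $d_{k+1}$. Let $d'$
be obtained by deleting $a$, and let $k'$ be the position of $d_k$ in $d'$. We claim that
\begin{equation}\label{eq:recursion}
L_{d,k}(\beta)=L_{d',k'}(T_a\beta).
\end{equation}
Let $\mu(j)$ and $\mu'(j)$ count the entries less than $j$ in $d$ and in $d'$. The
condition $j\le d_i$ means that $i\ge\mu(j)$, and similarly for $d'$. The two products
differ only by the factor $a-j$, so it is enough to check that, for each $j$,
$$
(a-j)\sum_{i\ge\mu(j)}(-1)^i\beta_{i,j}=\sum_{i\ge\mu'(j)}(-1)^i(T_a\beta)_{i,j}.
$$
For $j\le a$ this holds since $\mu'(j)=\mu(j)$. For $j>a$ we have $\mu'(j)=\mu(j)-1$, and
the shift from $i$ to $i+1$ supplies the sign that turns $j-a$ into $a-j$. This
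proves~\eqref{eq:recursion}. By Proposition~\ref{prop:delete}, $T_a\beta(P)$ is the Betti
diagram of a module, and the induction hypothesis applies to it.
\end{proof}

\begin{example}\label{ex:running}
The module $P=K[x,y,z]/(x^2,xy,xz^2)$, taken from~\cite{BS2}, has
$$
\beta_{0,0}=1,\quad\beta_{1,2}=2,\quad\beta_{1,3}=1,\quad
\beta_{2,3}=1,\quad\beta_{2,4}=2,\quad\beta_{3,5}=1.
$$
For $d=(0,2,3,5)$ and $k=1$ we delete the degrees $5$ and $0$. The diagram $T_0T_5\beta(P)$
belongs to a minimal resolution
$$
0\longrightarrow S(-3)^6\oplus S(-4)^8\longrightarrow S(-2)^{12}\oplus S(-3)^6
$$
over a larger polynomial ring $S$. Here $S(-3)^6$ must embed in $S(-2)^{12}$, and the
difference of the ranks is $L_{d,1}(\beta(P))=6$.
\end{example}

The next result, due to Eisenbud and Schreyer~\cite{ES1}, is not needed for the expansion
itself. It shows that the terms of the expansion come from modules.

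\begin{prop}\label{prop:existence}
If $d$ has length $\ell\le n$, then a positive multiple of $\pi(d)$ is the Betti diagram of
a Cohen-Macaulay $R$-module of codimension $\ell$.
\end{prop}

\begin{proof}
Let $q=d_\ell-d_0$. The Koszul complex on $q$ variables, shifted to start in degree $d_0$,
has the diagram $q!\,\pi(d_0,d_0+1,\dots,d_\ell)$. By the definitions, if $a$ is an entry
of a degree sequence of positive length, then $T_a$ takes its pure diagram to that of the
sequence with $a$ deleted. Deleting the integers that do not occur in $d$, we obtain from
Proposition~\ref{prop:delete} a module with diagram $q!\,\pi(d)$ over some polynomial ring.
Its projective dimension is $\ell$, and so is its codimension, by~\eqref{eq:codim}. It is
therefore Cohen-Macaulay, by the Auslander-Buchsbaum formula.

After a finite field extension $K'/K$, this module has a system of parameters consisting of
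linear forms. These form a regular sequence, and factoring them out leaves a module over
$K'[x_1,\dots,x_\ell]$ with the same diagram. Restrict scalars to $K[x_1,\dots,x_\ell]$,
which multiplies the diagram by $[K':K]$, and tensor with $R$.
\end{proof}

\section{The expansion of a Betti diagram along a chain}
We now run the greedy algorithm, raising one degree by one at each step. The only possible
obstruction is that the degree to be raised runs into the next one, and the inequalities
rule this out.

\begin{prop}\label{prop:greedy}
Let $\beta$ be a non-negative diagram whose columns $i>n$ vanish. If $L_{d,k}(\beta)\ge0$
for all tight pairs $(d,k)$, then $\beta$ is a non-negative rational combination of the
pure diagrams of a chain of degree sequences of length at most $n$.
\end{prop}

\begin{proof}
Choose integers $u$ and $v\ge u+n$ such that $\beta_{i,j}=0$ unless $u+i\le j\le v$.
Consider the finite partially ordered set of degree sequences $d\ge(u,u+1,\dots,u+n)$ whose
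finite entries are at most $v$, with $(\infty,\infty,\dots)$ adjoined as greatest element.
We prove by descending induction on $d$ that a non-negative diagram $\gamma$ is a
non-negative combination of pure diagrams along a chain of sequences $\ge d$, provided that
\begin{itemize}
\item[i)] $\gamma_{i,j}=0$ unless $d_i\le j\le v$, and
\item[ii)] $L_{e,k}(\gamma)\ge0$ for all tight pairs $(e,k)$ with $e\ge d$.
\end{itemize}
The proposition is the case where $\gamma=\beta$ and $d$ is the least element.

For the greatest element, i) says that $\gamma=0$. For any other $d$, let $c\ge0$ be the
largest number for which $\gamma'=\gamma-c\,\pi(d)$ is non-negative. Clearly $c$ is
rational and $\gamma'$ satisfies i). If $(e,k)$ is tight and $e\ge d$, then every non-zero
entry of $\pi(d)$ lies in the range of summation of $L_{e,k}$, and the product in $L_{e,k}$
is a polynomial in $j$ of degree $\ell(e)-1<\ell(d)$. Thus $L_{e,k}(\pi(d))=0$ by
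Proposition~\ref{prop:HK}, and $\gamma'$ satisfies ii).

By the choice of $c$, there is an index $k\le\ell(d)$ with $\gamma'_{k,d_k}=0$. Take the
largest one, and suppose that $(d,k)$ is tight. By i), only the positions $(i,d_i)$ can
contribute to $L_{d,k}(\gamma')$, and the product vanishes at these unless $i=k$ or
$i=k+1$. Hence
$$
L_{d,k}(\gamma')=-\gamma'_{k+1,d_{k+1}}\prod_{h\ne k,k+1}|d_h-d_{k+1}|<0,
$$
contrary to ii). So $d_k+1<d_{k+1}$, and we get an element $d^+>d$ of our set on replacing
$d_k$ by $d_k+1$, or by $\infty$ if $d_k=v$. Since $\gamma'_{k,d_k}=0$, the diagram
$\gamma'$ satisfies i) and ii) for $d^+$. By induction it has an expansion along a chain of
sequences $\ge d^+$, and we add the term $c\,\pi(d)$.
\end{proof}

We can now prove the main theorem, \cite[Theorem~2]{BS2}.

\begin{thm}\label{thm:expansion}
Let $P\ne0$ be a finitely generated graded $R$-module of codimension $s$ and regularity
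$N$, and let $M$ be the least degree of a generator. There is a unique expansion
$$
\beta(P)=c_1\pi(d^1)+\dots+c_q\pi(d^q),\qquad d^1<\dots<d^q,
$$
with positive rational coefficients. Each sequence $d$ that occurs satisfies
$s\le\ell(d)\le n$ and $M+i\le d_i\le N+i$ for $i\le\ell(d)$, and $\pi(d)$ is a positive
multiple of the Betti diagram of a Cohen-Macaulay $R$-module with a pure resolution.
\end{thm}

\begin{proof}
The expansion exists by Theorem~\ref{thm:positive} and Proposition~\ref{prop:greedy}, and
it is unique by Proposition~\ref{prop:unique}. We have $\ell(d)\ge s$ by~\eqref{eq:codim}.
The other bounds hold because $\pi(d)$ can be non-zero only where $\beta(P)$ is. The last
assertion is Proposition~\ref{prop:existence}.
\end{proof}

\begin{rmk}
Among the diagrams whose columns $i>n$ vanish, consider the cone generated by the Betti
diagrams of $R$-modules, the set of non-negative diagrams on which all $L_{d,k}$ are
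non-negative, and the union of the cones spanned by chains of pure diagrams. The first is
contained in the second by Theorem~\ref{thm:positive}, the second in the third by
Proposition~\ref{prop:greedy}, and the third in the first by
Proposition~\ref{prop:existence}. So they coincide, and the fan of pure diagrams is convex.
Imposing $M+i\le d_i\le N+i$ and $\ell(d)\ge s$ amounts, by Proposition~\ref{prop:HK}, to
intersecting the fan with a linear subspace. This recovers \cite[Theorem~1]{BS2}.
\end{rmk}

\begin{example}
For the module in Example~\ref{ex:running} the algorithm gives
$$
\beta(P)=6\,\pi(0,2,3,5)+12\,\pi(0,2,4,5)+2\,\pi(0,3,4)+\pi(0,3).
$$
When the first term is subtracted, the inequality of that example guarantees that the
position $(1,2)$ is not exhausted before the position $(2,3)$.
\end{example}

It remains to deduce the Multiplicity Conjecture, which we do along the lines
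of~\cite{BS2}. If $d_0=0$, we write $\bar\pi(d)=d_1\cdots d_{\ell(d)}\,\pi(d)$ for the
multiple of $\pi(d)$ with entry $1$ in position $(0,0)$. Series are compared
coefficientwise.

\begin{prop}\label{prop:Hilbert}
If $d<d'$ have length at most $n$ and $d_0=d_0'=0$, then
$H(\bar\pi(d'),t)-H(\bar\pi(d),t)$ is non-zero and has non-negative coefficients.
\end{prop}

\begin{proof}
Regard a degree sequence as a finite set $D$, and write
$$
H_D=H(\pi(D),t)=\frac1{(1-t)^n}\sum_{a\in D}t^a\prod_{b\in D\setminus\{a\}}\frac1{b-a}.
$$
If $1\le|D|\le n+1$, this series is non-zero with non-negative coefficients, by
Proposition~\ref{prop:existence}. For distinct $a,b\notin E$, a comparison of the
coefficients in the numerators gives
$$
H_{E\cup\{a\}}-H_{E\cup\{b\}}=(b-a)H_{E\cup\{a,b\}}.
$$
Now let $E$ be a set of at most $n-1$ positive integers, with product $p$, and let $b>0$
lie outside $E$. Then
$$
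H(\bar\pi(E\cup\{0,b\}),t)=pb\,H_{E\cup\{0,b\}}=p\,H_{E\cup\{0\}}-p\,H_{E\cup\{b\}}.
$$
Deleting $b$ thus increases the normalized series by $p\,H_{E\cup\{b\}}$. Replacing $b$ by
a larger integer $b'\notin E$ increases it by $p\,(b'-b)H_{E\cup\{b,b'\}}$. We can pass
from $d$ to $d'$ by such steps, first deleting the surplus entries at the end and then
raising the others from right to left.
\end{proof}

\begin{thm}\label{thm:multiplicity}
Let $P\ne0$ be a finitely generated graded $R$-module with $\beta_0$ minimal generators,
all of degree zero. Let $r$ be its projective dimension and $s$ its codimension, and let
$m_i$ and $M_i$ be the least and greatest degrees in column $i$ of $\beta(P)$. Then
$$
\beta_0\,H(\bar\pi(0,m_1,\dots,m_r),t)\le H(P,t)\le\beta_0\,H(\bar\pi(0,M_1,\dots,M_s),t)
$$
and
$$
e(P)\le\beta_0\,\frac{M_1\cdots M_s}{s!}.
$$
In each of the three inequalities, equality holds exactly when $P$ is Cohen-Macaulay with a
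pure resolution.
\end{thm}

\begin{proof}
All the sequences in Theorem~\ref{thm:expansion} begin with $0$, so we can write
$\beta(P)=\beta_0\sum_{\nu=1}^q\lambda_\nu\bar\pi(d^\nu)$ with $\lambda_\nu>0$ and
$\sum\lambda_\nu=1$. Since there is no cancellation, $d^1=(0,m_1,\dots,m_r)$. The sequence
$d^q$ has length $s$ by~\eqref{eq:codim}, and so $d^q=(0,M_1,\dots,M_s)$. In particular,
$q=1$ if and only if $r=s$ and the resolution is pure. Proposition~\ref{prop:Hilbert} now
gives the bounds on $H(P,t)$ and shows that they are attained only when $q=1$. Finally,
\eqref{eq:codim} gives
$$
e(P)=\frac{\beta_0}{s!}\sum_{\ell(d^\nu)=s}\lambda_\nu\,d^\nu_1\cdots d^\nu_s
\le\beta_0\,\frac{M_1\cdots M_s}{s!},
$$
again with equality if and only if $q=1$.
\end{proof}

\end{document}
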